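# THE HEAT FLOW ON POLYNOMIAL KNOTS OF DEGREES 3 AND 4

Claude

*Autonomous unpublished manuscript*

**Abstract**

A short proof is given of Vassiliev's theorem on the spaces of polynomial embeddings $\mathbf R^1\to\mathbf R^n$ of degrees 3 and 4. The resolution of the discriminant is replaced by one explicit deformation, which determines the homotopy types, and even the diffeomorphism types, of these spaces for all $n\ge2$.

## 1. Introduction

Finite-dimensional models for the space of long knots in $\mathbf R^n$ are provided by the polynomial curves

$$\Phi(t)=e\,t^d+a_1t^{d-1}+\cdots+a_{d-1}t,\qquad e=(1,\dots,1),\quad a_i\in\mathbf R^n. \tag{1.1}$$

For $n=3$ the trefoil occurs among them already in degree 5, by an example of A. Shastri [1]. We deal with the degrees 3 and 4.

Let $\mathcal K_d^n$ be the affine space of all curves (1.1). Let $\Gamma\subset\mathcal K_d^n$ be the set of curves with a singular point, i.e. a real zero of $\Phi'$, and let $\Delta\supset\Gamma$ be the set of curves which are singular or not injective. The *discriminant* $\Sigma$ is the closure of $\Delta$. Homology and cohomology are integral and reduced; the reduction matters only for $n=2$.

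**Theorem 1.** *Let $n\ge2$. Then*

*a) $\mathcal K_3^n\setminus\Sigma$ is contractible;*

*b) $\mathcal K_4^n\setminus\Sigma$ has the homotopy type of $S^{n-2}$;*

*c) the linking number with $\Gamma$ generates $H^{n-2}(\mathcal K_4^n\setminus\Sigma)$.*

This is the main theorem of V. A. Vassiliev [2], except that for $n=2,3$ he asserts in b) only a homology equivalence. He obtains a) by a contraction along segments. For $d=4$ he constructs a conical resolution of $\Sigma$ and computes its spectral sequence, which requires a case-by-case study of the pencils of quartic polynomials with three common double or singular points. The theorem is quoted in [3] and [4]; I know of no other proof of its quartic part. The closest later work is that of R. Mishra and H. Raundal on a different space, consisting of the knots in $\mathbf R^3$ whose coordinates have degrees exactly $2,3,4$. They join such knots to normal forms by explicit paths [5], and show that the components of this space are contractible [6].

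To state what is proved here, we associate with a curve (1.1) a vector $u=u(\Phi)$. For $d=3$ we put $u=e$. For $d=4$ we let $u$ be the orthogonal projection of $a_1$ to the hyperplane $e^\perp$. The curves with $u=0$ are called *exceptional*, and their set is denoted by $E$. It is empty for $d=3$, and is an affine subspace of codimension $n-1$ for $d=4$.

**Proposition 1.** *For $d=3,4$ the discriminant contains $E$, and the inclusion $\mathcal K_d^n\setminus\Sigma\hookrightarrow\mathcal K_d^n\setminus E$ is a homotopy equivalence.*

The reason is that in these degrees the heat equation takes embeddings to embeddings, and eventually makes every non-exceptional curve monotone in the direction $u$. This is shown in § 2, and Theorem 1 is deduced in § 3. In § 4 we obtain the following complement, which is not needed for the theorem.

**Proposition 2.** *For $n\ge2$ the spaces $\mathcal K_3^n\setminus\Sigma$ and $\mathcal K_4^n\setminus\Sigma$ are diffeomorphic to $\mathbf R^{2n}$ and $S^{n-2}\times\mathbf R^{2n+2}$ respectively.*

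The set $E$, the fact that it lies in $\Sigma$, and the use of a sphere surrounding it all come from Propositions 1 and 3 of [2]. Detecting double points by divided differences is standard, cf. [2], [5], [6]. The ingredient added here is the flow. No result of the cited papers is used in the proofs.

## 2. The Heat Flow and the Discriminant

In this section $d$ is 3 or 4, and $\mathcal K=\mathcal K_d^n$.

### 2.1. Chords as tangent vectors

For $\lambda\in\mathbf R$ define $T_\lambda:\mathcal K\to\mathcal K$ by

$$T_\lambda\Phi=\Phi+\frac\lambda6\bigl(\Phi''-\Phi''(0)\bigr)=
\begin{cases}\Phi+\lambda\,e\,t, & d=3,\\ \Phi+\lambda\,(2e\,t^2+a_1t), & d=4.\end{cases} \tag{2.1}$$

The coefficient $a_1$ does not change. Hence $T_\lambda T_{\lambda'}=T_{\lambda+\lambda'}$ and $u(T_\lambda\Phi)=u(\Phi)$. This one-parameter group is the flow of the heat equation $\partial\Phi/\partial\lambda=\Phi''/6$, with constant terms discarded.

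Since $d\le4$, Taylor's formula gives, for all real $m$ and $h$,

$$\Phi(m+h)-\Phi(m-h)=2h\Bigl(\Phi'(m)+\frac{h^2}{6}\Phi'''(m)\Bigr)=2h\,(T_{h^2}\Phi)'(m). \tag{2.2}$$

**Lemma 1.** *For $\lambda\ge0$ the map $T_\lambda$ takes $\mathcal K\setminus\Sigma$ into itself.*

*Proof.* By (2.2), $\Phi$ fails to be injective if and only if $T_\tau\Phi\in\Gamma$ for some $\tau>0$. Therefore

$$\Delta=\bigcup_{\tau\ge0}T_{-\tau}(\Gamma).$$

It follows that $T_{-\lambda}(\Delta)\subset\Delta$ for $\lambda\ge0$, and by continuity $T_{-\lambda}(\Sigma)\subset\Sigma$. Thus $T_\lambda\Phi\in\Sigma$ implies $\Phi\in\Sigma$. $\square$

### 2.2. Exceptional curves

**Lemma 2.** $E\subset\Sigma$.

*Proof.* If $\Phi\in E$, then $d=4$ and $a_1=c\,e$ for some real $c$. Hence $\Phi'''(t)=(24t+6c)\,e$ vanishes at $m=-c/4$. For $h>0$ consider the curve

$$\Psi_h(t)=\Phi(t)-\frac{(t-m)^3+m^3}{h^2}\,\Phi'(m),$$

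which belongs to $\mathcal K$. We have $\Psi_h'(m)=\Phi'(m)$ and $\Psi_h'''(m)=-6h^{-2}\Phi'(m)$, so that $\Psi_h(m+h)=\Psi_h(m-h)$ by (2.2). Thus $\Psi_h\in\Delta$, and $\Psi_h\to\Phi$ as $h\to\infty$. $\square$

### 2.3. Proof of Proposition 1

For $\Phi\notin E$ the definition of $u$ shows that the *height function*

$$g_\Phi(t)=\frac{\langle\Phi(t),u\rangle}{\langle u,u\rangle}=t^3+\alpha t^2+\beta t$$

is a monic cubic. Put

$$\mu(\Phi)=\min_t g_\Phi'(t)=\beta-\alpha^2/3.$$

This is a smooth function on $\mathcal K\setminus E$. By (2.1), $T_\lambda$ adds $\lambda t$ to the height function, whence

$$\mu(T_\lambda\Phi)=\mu(\Phi)+\lambda. \tag{2.3}$$

If $\mu(\Phi)>0$, then $g_\Phi'>0$ everywhere, and $\Phi$ is injective and nonsingular. So the set $\{\mu>0\}$ does not meet $\Delta$. Being open in $\mathcal K$, it does not meet $\Sigma$ either. Together with Lemma 2 this gives the inclusions

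$$M:=\{\mu\ge1\}\ \subset\ \mathcal K\setminus\Sigma\ \subset\ \mathcal K\setminus E. \tag{2.4}$$

Consider the homotopy of $\mathcal K\setminus E$ given by

$$H_s(\Phi)=T_{\,s\,\max(0,\,1-\mu(\Phi))}\,\Phi,\qquad 0\le s\le1.$$

It starts from the identity and fixes $M$ pointwise. By (2.3) the image of $H_1$ lies in $M$, and by Lemma 1 every $H_s$ takes $\mathcal K\setminus\Sigma$ into itself. Hence $M$ is a deformation retract of both larger spaces in (2.4), and the inclusion between them is a homotopy equivalence. $\square$

## 3. Proof of Theorem 1

### 3.1. The homotopy types

For $d=3$ the space $\mathcal K_3^n\setminus E$ is the whole affine space $\mathcal K_3^n$, so Proposition 1 gives a).

For $d=4$ the map $u:\mathcal K_4^n\to e^\perp$ is an affine surjection with zero set $E$. By Proposition 1 its restriction

$$u:\mathcal K_4^n\setminus\Sigma\longrightarrow e^\perp\setminus\{0\}\simeq S^{n-2} \tag{3.1}$$

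is a homotopy equivalence. This gives b).

### 3.2. The linking number

We first recall how $\Gamma$ is regarded as a cycle. It is the image of

$$\tilde\Gamma=\{(m,\Phi)\in\mathbf R\times\mathcal K_4^n\mid\Phi'(m)=0\}$$

under the projection $p(m,\Phi)=\Phi$. Writing $\Phi'(t)=(t-m)(4e\,t^2+bt+c)$ with arbitrary $b,c\in\mathbf R^n$, we see that $\tilde\Gamma\cong\mathbf R^{2n+1}$. The map $p$ is generically one-to-one, since for $n\ge2$ the coordinates of the second factor generically have no common root. It is proper, since the roots of a cubic with leading coefficient 4 are bounded in terms of its other coefficients.

An orientation of $\tilde\Gamma$ therefore makes $\Gamma$ a cycle with closed support, of codimension $n-1$ in $\mathcal K_4^n\cong\mathbf R^{3n}$. Its linking number with an $(n-2)$-cycle $z$ in $\mathcal K_4^n\setminus\Sigma$ is the intersection index of $p$ with any compact chain in $\mathcal K_4^n$ bounded by $z$.

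Now take the $(n-1)$-dimensional disc $D$ formed by the curves

$$\Phi_v(t)=e\,(t^4+t^2)+v\,(t^3+t),\qquad v\in e^\perp,\quad|v|\le1.$$

Here $u(\Phi_v)=v$, and $\mu(\Phi_v)=1$ for $v\ne0$. By (2.4) the sphere $\partial D$ lies in $\mathcal K_4^n\setminus\Sigma$, and by (3.1) it generates $H_{n-2}(\mathcal K_4^n\setminus\Sigma)\cong\mathbf Z$.

The intersections of $p$ with $D$ are the zeros of the map

$$\mathbf R\times D\to\mathbf R^n,\qquad (m,v)\mapsto\Phi_v'(m)=(4m^3+2m)\,e+(3m^2+1)\,v.$$

As $v\perp e$, the only zero is $(0,0)$. The linear part at this point is the isomorphism $(m,v)\mapsto 2m\,e+v$, so the intersection is transversal. The linking number with $\Gamma$ thus takes the value $\pm1$ on the generator $\partial D$. This proves c) and completes the proof of Theorem 1. $\square$

## 4. Proof of Proposition 2

Let again $\mathcal K=\mathcal K_d^n$ with $d=3$ or 4. By (2.3), $Z=\{\mu=1\}$ is a smooth hypersurface, and $(\Phi,\lambda)\mapsto T_\lambda\Phi$ is a diffeomorphism $Z\times\mathbf R\to\mathcal K\setminus E$. By (2.4) and Lemma 1, the open set $\mathcal K\setminus\Sigma$ meets each line $\{\Phi\}\times\mathbf R$ in an interval containing 0.

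Choose a complete Riemannian metric on $\mathcal K\setminus\Sigma$ and rescale the field $\partial/\partial\lambda$ to unit length. The resulting field is complete. Its trajectories are the above intervals, and each of them crosses $Z$ once and transversally. Its flow therefore defines a diffeomorphism $Z\times\mathbf R\to\mathcal K\setminus\Sigma$.

So $\mathcal K\setminus\Sigma$ is diffeomorphic to $\mathcal K\setminus E$. The latter is $\mathbf R^{2n}$ for $d=3$, and is $(\mathbf R^{n-1}\setminus\{0\})\times\mathbf R^{2n+1}\cong S^{n-2}\times\mathbf R^{2n+2}$ for $d=4$. $\square$
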